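\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{note}{Note}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\lf}{\mathfrak l}
\newcommand{\f}{\mathfrak f}
\newcommand{\n}{\mathfrak n}
\newcommand{\af}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{The quantizable Lie bialgebra structures on restricted simple Lie algebras in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Lie bialgebra structures on a restricted simple Lie algebra in characteristic $p\ge7$ come from a Hopf deformation of its restricted enveloping algebra. They are exactly those whose Manin triple is restricted and has a nilpotent Casimir tensor. They include non-triangular structures on algebras of Cartan type. For $p\ge11$, every Lie bialgebra structure on the Witt algebra has a polynomial triangular quantization. This fails for $p=3,5,7$.

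{\bf Keywords:} Witt algebra, Lie bialgebra, restricted enveloping algebra, twist, quasi-bialgebra.

{\bf A.M.S. subject classification:} 16T05, 17B37, 17B50, 17B62
\end{abstract}

\section{Introduction}

The subject of this article is the quantization problem for simple Lie bialgebras in characteristic $p$.

Grunspan \cite{Gr} quantized the $p-1$ structures of Taft \cite{T} on the Witt algebra by polynomial deformations of its restricted enveloping algebra. Hu and Wang \cite{HW1,HW2} extended his method to particular triangular structures on other algebras of Cartan type. Skryabin \cite{Sk} and Gelaki \cite[\S6]{Ge} attached triangular Hopf algebras to restricted Frobenius Lie algebras. In particular, Gelaki gave twists for the subalgebras which carry Taft's structures. In characteristic $0$, every Lie bialgebra can be quantized \cite{EK}. In characteristic $p$, the works just quoted give examples but no criterion.

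We give the criterion for all Lie bialgebra structures on all restricted simple Lie algebras with $p\ge7$ (Theorem \ref{main}). In Section 2, we find two necessary conditions. In Section 3, we quantize the triangular structures which satisfy them. In Section 4, we quantize the factorizable ones. Associators cannot be reduced modulo $p$, so we first construct a braided deformation of the category of restricted modules. In Section 5, we show that no other case occurs, and we treat the Witt algebra for every odd $p$ (Theorem \ref{witt}). For general simple algebras with $p\le5$ the problem is left open.

\subsection{Definition of the quantizations}

The field $k$ is algebraically closed, of odd characteristic $p$. Lie algebras are finite dimensional. Let $\g$ be a restricted Lie algebra, $(u(\g),\Delta_0)$ its restricted enveloping algebra, and $\delta$ a Lie bialgebra structure on $\g$.

\begin{definition}
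A quantization of $\delta$ is a Hopf algebra $H$, free over $k[[t]]$, with $H/tH=u(\g)$ and such that $(\Delta-\Delta^{op})/t$ induces $\delta$ on $\g$. The product may be deformed.
\end{definition}

Let $\dd=\g\oplus\lf$ be the double of $(\g,\delta)$, where $\lf$ is the dual Lie algebra. Let $\Omega_\dd\in\dd\ot\dd$ be the Casimir tensor, inverse to the invariant form of $\dd$.

\begin{definition}
The Manin triple $(\dd,\g,\lf)$ is restricted if $\dd$ has a $p$-map which extends that of $\g$ and preserves $\lf$.
\end{definition}

\begin{lemma}\label{three}
If $\g$ is simple, one of the following holds.
\begin{enumerate}
\item $\dd=\g\ltimes\g^*$ with $\g^*$ an abelian isotropic ideal ($\delta$ is triangular).
\item $\dd=\g\oplus\g$ with a form $(\beta,-\beta)$, and $\g$ is the diagonal ($\delta$ is factorizable).
\item $\dd$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\g$-module $\dd$ has the two composition factors $\g$ and $\g^*$, and $\g$ is not an ideal. So a proper non-zero ideal $\af$ is a simple submodule complementary to $\g$, and so is $\af^\perp$. If $\af=\af^\perp$, then $\af$ is abelian and we are in case 1. Otherwise $\dd=\af\oplus\af^\perp$, which is case 2.
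\end{proof}

In all three cases $\dd$ has zero centre, so it has at most one $p$-map.

\subsection*{Notations.}

We regard $\Lambda^2\g$ as a subspace of $\g\ot\g$ and set $r^\sharp\xi=(\xi\ot\id)(r)$. The Frobenius twist of a space $V$ is $V^{(1)}$. In case 2 above, we identify $\g^*$ with the antidiagonal through the form of $\dd$. Then, in cases 1 and 2, there is $r\in\Lambda^2\g$ with
\begin{equation}\label{graph}
\lf=\{\xi+r^\sharp\xi:\xi\in\g^*\},\qquad \delta(x)=[\Delta_0x,r].
\end{equation}

\section{Obstructions to quantization}

\begin{theorem}\label{nec}
Suppose that $\g=[\g,\g]$ and that $\delta$ has a quantization. Then the Manin triple is restricted and $\Omega_\dd$ acts nilpotently on $\dd\ot\dd$.
\end{theorem}

The first step of the proof is inspired by \cite{BK}. The rescaling in the second is that of the quantum duality principle of Drinfeld and Gavarini \cite{Ga}.

\begin{proof}
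Let $H$ be a quantization, $A=H^*$, and $I$ the augmentation ideal of $A$. Then $[A,A]\subset tI$.

\emph{Step 1: $f^p\in t^{p-1}I$ for all $f\in I$.} We have $f^p\in tI$, since $p$-th powers vanish in the augmentation ideal of $u(\g)^*$. Suppose that $f^p\in t^jI$ for all $f\in I$, with $1\le j<p-1$. By Jacobson's formula, the $p$-th power is additive on $A\ot A$ modulo $t^{p-1}$. As $\Delta f\in f\ot1+1\ot f+I\ot I$, we get
\[\Delta(f^p)\equiv f^p\ot1+1\ot f^p\pmod{t^{j+1}}.\]
So $t^{-j}f^p$ reduces to a primitive element of $u(\g)^*$. This element is zero because $\g=[\g,\g]$. The claim follows by induction.

\emph{Step 2.} The lattice $M=t^{-1}I$ is thus closed under brackets and $p$-th powers. The algebra $A^\vee$ which it generates is spanned by the restricted PBW monomials in a basis of $M$. There are $p^{\dim\g}$ of them, so they form a basis. Hence $A^\vee/tA^\vee=u(\lf)$ for a certain $p$-map on $\lf$, and $f/t$ reduces to $f|_\g$.

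In the Drinfeld double of $H[t^{-1}]$ we have \cite[IX.4]{K}
\[hf=\sum f\big(S^{-1}(h_{(3)})\,?\,h_{(1)}\big)\,h_{(2)}.\]
Let $f\in I$. Since $\sum f(S^{-1}(h_{(3)})h_{(2)})h_{(1)}=f(1)h=0$, the component of $hf$ in $1\ot H$ along $I\ot H$ is
\begin{equation}\label{comp}
\sum\big(f(S^{-1}(h_{(2)})\,?)\ot\id\big)(\Delta-\Delta^{op})(h_{(1)}).
\end{equation}
It is divisible by $t$. So $HM\subset MH+H$, and $D=A^\vee\ot H$ is a subalgebra of the double. If $h$ reduces to $x\in\g$ and $f/t$ to $\xi\in\lf$, the same two formulas give
\[x\xi-\xi x=\ad^*_x\xi+(\xi\ot\id)\delta(x)\quad\text{in }D/tD,\]
the last term coming from (\ref{comp}). This is the bracket of $\dd$. Thus $\dd$ is a Lie subalgebra of $D/tD$ in which $\g$ and $\lf$ are closed under $p$-th powers. By Jacobson's formula so is $\dd$. Hence the triple is restricted, and $D/tD=u(\dd)$.

\emph{Step 3.} The canonical $R$-matrix $\mathcal R$ lies in $1+t\,H\ot M$, and
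\[\mathcal R_{21}\mathcal R\equiv1+t\Omega_\dd\pmod{t^2D\ot D}.\]
For a finite dimensional Hopf algebra in characteristic $p$, the element $\mathcal R_{21}\mathcal R$ has finite order \cite[Theorem 2.5 and Corollary 4.10]{EG}. Here it is congruent to $1$ modulo $t$, so its order is a power $p^a$. Then $(\mathcal R_{21}\mathcal R-1)^{p^a}=0$, whence $\Omega_\dd^{p^a}=0$ in $u(\dd)\ot u(\dd)$.
\end{proof}

\section{Quantization of triangular structures}

We recall how a module algebra yields a twist. Let $(H,\Delta,\Phi)$ be a quasi-bialgebra over $k[[t]]$ or $k[t]$, equal to $(u(\g)[t],\Delta_0,1)$ modulo $t^2$. Let $A$ be an associative algebra in the category of $H$-modules. Let $\lambda\in A^*$ be such that
\[\Theta:A\to H^*,\qquad\Theta(a)(h)=\lambda(ha)\]
is bijective. There is a unique $J\in H\ot H$ with $\lambda(aa')=(\lambda\ot\lambda)(J(a\ot a'))$. The associativity of $A$ reads
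\[(J\ot1)(\Delta\ot\id)(J)=(1\ot J)(\id\ot\Delta)(J)\,\Phi .\]
So, if $J$ is invertible, $J\Delta J^{-1}$ makes $H$ a bialgebra. If $\Theta$ is an algebra map modulo $t$, then $J=1+tJ_1+\cdots$, and over $k[[t]]$ this bialgebra is a Hopf algebra. As $J_1$ is a cocycle, $s=J_1-J_1^{21}$ lies in $\Lambda^2\g$. It is determined by
\begin{equation}\label{first}
\lambda(aa'-a'a)\equiv t\,(\Theta a\ot\Theta a')(s)\pmod{t^2},
\end{equation}
and the Hopf algebra quantizes $x\mapsto[s,\Delta_0x]$.

Now let $\g$ be any restricted Lie algebra and $r\in\Lambda^2\g$ a solution of the classical Yang--Baxter equation. Then $\f=r^\sharp(\g^*)$ is a subalgebra, and $\omega(r^\sharp\xi,y)=\xi(y)$ is a non-degenerate $2$-cocycle on $\f$ \cite{D1}.

\begin{definition}
The solution $r$ is restricted if, for all $x,y\in\f$,
\begin{equation}\label{res}
x^{[p]}\in\f\quad\text{and}\quad\omega(x^{[p]},y)=\omega(x,(\ad x)^{p-1}y).
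\end{equation}
\end{definition}

The algebra $\g\ltimes\g^*$ has the $p$-map $(x+\xi)^{[p]}=x^{[p]}+(\ad_x^*)^{p-1}\xi$. Condition (\ref{res}) says exactly that the subalgebra $\lf$ of (\ref{graph}) is closed under this map. So it suffices to check it for $x$ in a basis of $\f$. For simple $\g$, it holds if and only if the Manin triple is restricted.

\begin{theorem}\label{tri}
If $r$ is restricted, then $\delta(x)=[\Delta_0x,r]$ is quantized by a twist $J\in u(\f)^{\ot2}[[t]]$.

Suppose moreover that $\f$ has an ideal $\n$ of codimension at most $1$, on which the $p$-map and all brackets of length $p-1$ vanish. Then $J$ and $J^{-1}$ can be taken polynomial in $t$.
\end{theorem}

The use of a central extension goes back to Drinfeld \cite{D1}. For Frobenius Lie algebras, the adjoint action on a simple reduced enveloping algebra is used in \cite{Sk}.

\begin{proof}
Choose a basis $(x_i)$ of $\f$, adapted to $\n$ in the second case. Let $A$ be the $k[t]$-algebra generated by symbols $\hat x$, linear in $x\in\f$, with relations
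\[[\hat x,\hat y]=t\big(\widehat{[x,y]}+\omega(x,y)\big),\qquad\hat x_i^p=t^{p-1}\widehat{x_i^{[p]}}.\]
By (\ref{res}), the first relations make $\hat x_i^p-t^{p-1}\widehat{x_i^{[p]}}$ central. So the restricted PBW monomials form a basis of $A$. The derivations $t^{-1}\ad\hat x$ define an action of $\f$, which is restricted by the second relations.

Let $\lambda_0$ be the character of $A/tA$ which kills all $\hat x$, and let $\lambda$ be a lift with $\lambda(1)=1$. Modulo $t$, the map $\Theta:A\to u(\f)^*[t]$ is multiplicative and $\Theta(\hat x)(y)=\omega(y,x)$. It is onto modulo $t$ because $\omega$ is non-degenerate. So it is bijective over $k[[t]]$. For $x=r^\sharp\xi$ and $y=r^\sharp\eta$, formula (\ref{first}) gives $(\xi\ot\eta)(s)=\omega(x,y)$. Hence $s=-r$, which proves the first part.

For the second part, note that $\hat x^p=0$ for all $x\in\n$, by Jacobson's formula. We first show that the specialization $A_\tau$ at $t=\tau\ne0$ is a matrix algebra.

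We build isotropic subspaces $\af_j\subset\n$ of dimension $j$ such that $\f_j=\af_j^\perp$ normalizes $\af_j$. The cocycle identity and (\ref{res}) then show that $\f_j$ is a restricted subalgebra. Start with $\af_0=0$. If $\f_j\ne\af_j$, then $(\n\cap\f_j)/\af_j$ is a non-zero nilpotent ideal of codimension at most $1$ in $\f_j/\af_j$. Its centre contains an $\f_j$-stable line, which defines $\af_{j+1}$. We stop at $\af_d=\f_d$, where $2d=\dim\f$.

Let $A_{\tau,j}$ be the subalgebra generated by $\f_j$. Let $V_d=k$, with $\f_d$ acting by zero, and $V_j=A_{\tau,j}\ot_{A_{\tau,j+1}}V_{j+1}$. Then $\af_j$ kills $V_j$. Take $x\in\af_{j+1}\setminus\af_j$ and $y\in\f_j\setminus\f_{j+1}$. We have $V_j=\bigoplus_{i<p}\hat y^i\ot V_{j+1}$ and
\[\hat x(\hat y^i\ot v)=i\tau\,\omega(x,y)\,\hat y^{i-1}\ot v+\text{lower terms}.\]
So $\hat x$ is nilpotent on $V_j$ with kernel $1\ot V_{j+1}$, and every non-zero submodule meets this kernel. By induction $V_0$ is simple. Its dimension is $p^d$, so $A_\tau=\operatorname{End}V_0$.

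The simple $u(\f)$-modules are characters $\alpha$. For $\tau\neq0$, a non-zero semi-invariant in $A_\tau$ is a normal element, hence invertible. Two of the same weight have a central ratio, hence are proportional. Both conclusions also hold in $A/tA\cong u(\f)^*$.

Since $\Theta$ is bijective over $k(t)$, the semi-invariants of weight $\alpha$ in $A$ form a direct summand $k[t]a_\alpha$. We normalize $\lambda_0(a_\alpha)=1$. The $a_\alpha$ stay independent at every $\tau$, so they are part of a basis of $A$. Choose the lift $\lambda$ with $\lambda(a_\alpha)=1$ for all $\alpha$. At every $\tau$, the map $\Theta$ is then injective on the socle, hence bijective. So $J$ is polynomial. Finally, $(\alpha\ot\alpha')(J)=\lambda(a_\alpha a_{\alpha'})$ vanishes at no $\tau$. So $J$ is invertible at every $\tau$, and therefore over $k[t]$.
\end{proof}

\section{Quantization of factorizable structures}

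In this section, $p\ge7$. By \cite{F}, the restricted simple Lie algebras of Cartan type with a non-zero invariant form $\beta$ are the following.
\begin{equation}\label{list}
\begin{array}{l|c|c|c}
\g&\dim\g&q&w\\\hline
S(3)&2(p^3-1)&1&3p-6\\
H(2n)&p^{2n}-2&1&2n(p-1)-4\\
K(2n+1),\ p\mid n+3&p^{2n+1}&2&(2n+2)(p-1)-4
\end{array}
\end{equation}
The standard grading runs from $-q$ to $w+q$, and $\beta$ pairs $\g_j$ with $\g_{w-j}$. So the tensor $\Omega$ inverse to $\beta$ has degree $w$. Note that $(p+2)q<2w$.

\begin{theorem}\label{fac}
Let $\g$ belong to the list (\ref{list}). Every factorizable structure on $\g$ for which $\lf$ is a restricted subalgebra of $\g\oplus\g$ has a quantization.
\end{theorem}

The plan is that of Etingof and Kazhdan \cite{EK}: a braided category, a commutative algebra attached to $\lf$, then a twist. In our situation an associator provides the first two only modulo a small power of $t$. We show that the higher obstructions vanish.

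\subsection{Invariant tensors}

We use the following known facts.

First, $\g$ is generated by $\g_{-1}\oplus\g_0\oplus\g_1$, and $\g_{j+1}=[\g_1,\g_j]$ for $j\ge-q$ (see \cite{BGP}). Dually, the centralizer of $\g_1$ is $\g_{w+q}$.

Next, $\Out\g=H^1(\g,\g)$ is as follows \cite[I, \S7.1]{St}. For $S(3)$ it has dimension $4$ and degrees $0,2p-3$. For $H(2n)$ it has dimension $2n+2$ and degrees $0,p-2,w+2$. For our contact algebras it is zero.

We realize $H(2n)$ by truncated polynomials in $x_i,y_i$ with $\{x_i,y_i\}=1$. For $K(2n+1)$ there is one more variable $z$, and
\[[f,f']=(2-E)(f)\,\partial_zf'-\partial_zf\,(2-E)(f')+\{f,f'\},\]
where $E$ is the Euler operator in $x,y$.

Let $G_0$ be $SL_3$ or $Sp_{2n}$. Let $\Gamma$ be the group of automorphisms of $\g$ generated by $G_0$ and the following substitutions:
\begin{itemize}
\item for $S(3)$, $x_1\mapsto x_1+x_2^2$;
\item for $H(2n)$, $y_1\mapsto y_1+3x_1^2$;
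\item for $K(2n+1)$, the map $(y_1,z)\mapsto(y_1+3x_1^2,z-x_1^3)$, and the map which adds $z$ to $y_1$ and then divides all coordinates by $1-x_1$.
\end{itemize}
The last two are the flows of $x_1^3$ and $zx_1$. The group $\Gamma$ fixes $\beta$ and preserves the decreasing filtration by degree. Each substitution acts as $\id+\ad v+(\text{degree}\ge2)$, and these elements $v$ generate the $G_0$-module $\g_1$. Hence a graded $\Gamma$-submodule of $\g$ is $\g_1$-stable, and a homogeneous $\Gamma$-endomorphism commutes with $\ad\g_1$.

\begin{lemma}\label{inv}
(i) If $\phi\ne0$ is a $\Gamma$-endomorphism of $\g$ of degree $j$, and $w\mid pj$, then $j=0$.

(ii) $\Out\g\ot\g^{(1)}$ has no non-zero homogeneous $\Gamma$-invariant of degree divisible by $w$.
\end{lemma}

\begin{proof}
(i) The map $\phi$ is non-zero on $\g_{-q}$, which generates $\g$ under $\g_1$. So $0\le j\le w+2q$.

For $S(3)$, $p$ is prime to $w$, and we need only exclude $j=w$. The $SL_3$-module $\g_{w-1}\cong\g_1^*$ is simple of dimension $15$, so it does not contain $\g_{-1}$.

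For the other types, put $\varpi=\prod(x_iy_i)^{p-1}$. Consider a highest weight vector for $Sp_{2n}$ among truncated polynomials in $x,y$, whose weight is $0$ or that of $x_1$. It is killed by $x_i\partial_{y_i}$. So in each of its monomials, and for each $i$, either $y_i$ is absent or $x_i$ has exponent $p-1$. It is also killed by $x_i\partial_{y_l}+x_l\partial_{y_i}$, so the same alternative holds for all $i$. The vector therefore lies in $\langle1,\varpi\rangle$ or in $\langle x_1,\partial_{y_1}\varpi\rangle$.

For $H(2n)$, this applies to $\phi(x_1)$ and gives $j\in\{0,w+2\}$. But $w\nmid2p$.

For $K(2n+1)$, up to a scalar, $\phi(1)=z^c$ or $z^c\varpi$. In the first case $[x_1^3,z^c]=0$ forces $c=0$, so $j=0$. In the second case we apply $\ad(zx_1)$ and then $\ad(zx_2)$. Up to non-zero scalars,
\[\phi(x_1)=z^{c+1}\partial_{y_1}\varpi,\qquad\phi(x_1x_2)=z^{c+2}\partial_{y_1}\partial_{y_2}\varpi .\]
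On the other hand, $\phi(x_1x_2)=-[x_1x_2y_1,\phi(x_1)]=0$. So $c\ge p-2$, that is, $j\in\{w+2,w+4\}$. But $w>4p$, since $n\ge4$.

(ii) Only $S(3)$ and $H(2n)$ are concerned. The second tensor factors of an invariant span $N^{(1)}$, where $N\subset\g$ is a graded $\Gamma$-submodule with $\dim N\le\dim\Out\g$. If $N\not\subset\g_{w+1}$, applying $\g_1$ shows that $N$ meets both $\g_w\cong\g_0^*$ and $\g_{w+1}\cong\g_{-1}^*$. These $G_0$-modules are simple, and their total dimension exceeds $\dim\Out\g$. So $N\subset\g_{w+1}$. Modulo $w$, the degree of the invariant is then $p$ or $3p-3$ for $S(3)$, and $p$, $2p-2$ or $p+2$ for $H(2n)$. None of these is divisible by $w$.
\end{proof}

\subsection{A braided deformation}

Let $\g'$ be $\g$ or $\g\oplus\g$, containing $\g$ diagonally. Let $\mathbb H^*(\g')$ be the total cohomology of the normalized Gerstenhaber--Schack bicomplex
\[\Hom(u(\g)^{\ot i},u(\g')^{\ot j}),\qquad i\ge0,\ j\ge1.\]
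We recall its role in deformation theory \cite{GS,SS}. Take a quasi-bialgebra deformation of $u(\g)$ modulo $t^m$ and lift its structure maps. The coefficients of $t^m$ in associativity, multiplicativity of $\Delta$, quasi-coassociativity and the pentagon form a $4$-cocycle. Changing the lift adds an arbitrary coboundary. The class in $\mathbb H^4(\g)$ is invariant under equivalences congruent to the identity modulo $t$.

By a morphism of quasi-bialgebras we mean an algebra map $\varphi$ together with a twist $K$ which makes restriction along $\varphi$ a monoidal functor. In the same way, the obstruction to extending a morphism which deforms $u(\g)\to u(\g')$ lies in $\mathbb H^3(\g')$.

We also use the following bound. Let $\mathfrak h$ be a graded restricted Lie algebra with degrees $\ge-q$, and $N$ a graded restricted module with degrees $\le d$. By May's spectral sequence \cite[I.9]{Ja}, $H^i(u(\mathfrak h),N)$ is a graded subquotient of $\bigoplus_l\Lambda^{i-2l}\mathfrak h^*\ot S^l\mathfrak h^{*(1)}\ot N$. For $i=0,1,2,3$ its degrees are therefore at most
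\begin{equation}\label{bound}
d,\qquad d+q,\qquad d+pq,\qquad d+(p+1)q .
\end{equation}

\begin{lemma}\label{coh}
(i) $\mathbb H^3(\g')$ vanishes in degrees $\ge6w$.

(ii) For even $m\ge6$, $\mathbb H^4(\g)$ has no non-zero $\Gamma$-invariant of degree $mw$.
\end{lemma}

\begin{proof}
Convolution with the antipode identifies the bicomplex with the cochains of $u(\g)$ with values in the cobar complex of $u(\g')$, under the adjoint action. As $u(\g')^*$ is a truncated polynomial algebra, the cobar cohomology is $\Lambda\g'\ot S\g'^{(1)}$. Here $\g'$ has cohomological degree $1$, and $\g'^{(1)}$ has cohomological degree $2$ and trivial action of $\g$. We get a graded spectral sequence with
\[E_2^{i,j}=\bigoplus_{a+2b=j}H^i(u(\g),\Lambda^a\g')\ot S^b\g'^{(1)}\qquad(j\ge1).\]
By (\ref{bound}), the terms with $b=0$ and $i+j\le4$ have degrees at most $4w+(p+2)q<6w$. The other terms with $i+j=3$ vanish, since $H^0(u(\g),\g')=H^1(u(\g),k)=0$. This proves (i).

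It also shows that $E_\infty^{i,j}\subset E_2^{i,j}$ for $i+j=4$, in degrees $\ge6w$. As $(\Lambda^2\g)^\g=0$, it remains to exclude invariants of degree $mw$ in
\[S^2\g^{(1)},\qquad H^1(u(\g),\g)\ot\g^{(1)},\qquad H^2(u(\g),k)\ot\g^{(1)}.\]
We have $H^1(u(\g),\g)\subset\Out\g$ and Hochschild's exact sequence \cite[I.9]{Ja}
\[0\to\g^{*(1)}\to H^2(u(\g),k)\to H^2(\g,k).\]
Moreover, $\beta$ embeds $H^2(\g,k)$ in $\Out\g$, with a shift of degree by $w$. By Lemma \ref{inv}(ii), only $(\g\ot\g)^{(1)}$ and $(\g^*\ot\g)^{(1)}$ remain. An invariant there comes from a $\Gamma$-endomorphism of degree $j$, with $p(j+w)=mw$ or $pj=mw$. Lemma \ref{inv}(i) gives $m=p$ or $m=0$, and both are excluded.
\end{proof}

We call a series of tensors or of linear maps \emph{admissible} if its coefficient of $t^j$ has filtration $\ge jw$ for every $j$. Such a series is a polynomial.

An even rational associator $\Phi_{\rm ev}$ \cite{D2} involves only the primes $2,3,5$ in its denominators up to degree $5$ \cite{BN}. The algebras of infinitesimal braids are torsion-free over $\mathbb Z$, so its equations can be reduced modulo $(p,t^6)$. Thus
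\begin{equation}\label{start}
\big(u(\g)[t],\ \Delta_0,\ \Phi_{\rm ev}(t\Omega_{12},t\Omega_{23}),\ e^{t\Omega/2}\big)
\end{equation}
is a quasitriangular quasi-bialgebra modulo $t^6$. Its braiding makes the tensor product a monoidal functor. This gives a morphism $(\Delta_0,K)$ to its tensor square, with $K\equiv1+\frac t2\Omega_{23}$ modulo $t^2$ in $u(\g)^{\ot4}[t]$.

\begin{proposition}\label{braid}
These data extend to an admissible quasitriangular quasi-bialgebra $(H,\Delta,\Phi,R)$ over $k[t]$ and an admissible morphism $(\varphi,K):H\to H\ot H$.
\end{proposition}

\begin{proof}
We construct the product, $\Delta$ and $\Phi$ even in $t$, with the coefficient of $t^j$ homogeneous of degree $jw$. Suppose this is done modulo $t^m$, with $m\ge6$. If $m$ is odd, there is no defect at order $m$.

If $m$ is even, the obstruction class has degree $mw$. An element $\gamma\in\Gamma$ carries our deformation to an admissible one, equal to it modulo $t^6$. By Lemma \ref{coh}(i), the identity modulo $t^6$ extends to an admissible equivalence between the two modulo $t^m$. So $\gamma$ fixes the obstruction class, which vanishes by Lemma \ref{coh}(ii). This constructs $(H,\Delta,\Phi)$.

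Lemma \ref{coh}(i) also extends $(\Delta_0,K)$ to $(\varphi,K)$. We can keep its composites with $\eps\ot\id$ and $\id\ot\eps$ equal to the identity, because the common kernel of these projections is a direct summand of the bicomplex. We obtain a monoidal bifunctor $T$ on $H$-modules with $T(X,\mathbf1)=X=T(\mathbf1,X)$. By \cite[\S5]{JS}, the composite
\[X\ot Y=T(\mathbf1,X)\ot T(Y,\mathbf1)\cong T(Y,X)\cong T(Y,\mathbf1)\ot T(\mathbf1,X)=Y\ot X\]
is a braiding. It is given by an admissible $R$, equal to $e^{t\Omega/2}$ modulo $t^6$.
\end{proof}

\subsection{A commutative algebra}

Let $\dd=\g\oplus\g$ and $U=u(\dd)$. Equip $\mathbf H=H\ot H$ with $R$ on the first factor and $R_{21}^{-1}$ on the second. In this subsection $\Delta,\Phi,R$ refer to $\mathbf H$. Modulo $t^6$ they are given by (\ref{start}), with $\dd$ and $\Omega_\dd=\sum v_i\ot v^i$ in place of $\g$ and $\Omega$.

Let $\lf$ be a restricted Lagrangian subalgebra of $\dd$, not necessarily graded. The coinduced module $B=\Hom_{u(\lf)}(U,k)\subset U^*$ is a filtered commutative $U$-algebra, with augmentation $\eps(f)=f(1)$.

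By PBW, $\gr B$ is coinduced from the restricted subalgebra $\gr\lf$. It is a truncated polynomial algebra on homogeneous generators dual to $\dd/\gr\lf$. Lift them to elements $s_j\in\ker\eps$. Since $s_j^p=0$, we obtain an isomorphism $B\cong\gr B$ of filtered algebras. In particular, the Hochschild differential $\partial$ of $B$ is strict: a coboundary has a primitive of the same filtration.

\begin{proposition}\label{alg}
The algebra $B$ has an admissible deformation $B[t]$, trivial modulo $t^6$, which is associative and commutative in the braided category of $\mathbf H$-modules.
\end{proposition}

\begin{proof}
We look for an action $\rho$ with $\rho(1)=\id$, and a product $\mu$. Let $c$ be the braiding of $B\ot B$ defined by $\rho$ and $R$.

For the undeformed product $\mu_0$ we have $\eps\mu_0\Omega_\dd=0$, since $\Omega_\dd\in\lf\ot\dd+\dd\ot\lf$. By equivariance, $\mu_0\Omega_\dd=0$. So the undeformed action and product give a solution modulo $t^6$.

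Suppose given an admissible solution modulo $t^m$, with $m\ge6$. Modulo $t^{m+1}$, write
\begin{align*}
\rho(hh')-\rho(h)\rho(h')&=t^mo(h,h'),&\mu(1\ot\mu)\Phi-\mu(\mu\ot1)&=t^mb,\\
\rho(h)\mu-\mu\,\rho^{\ot2}(\Delta h)&=t^ma(h),&\mu c-\mu&=t^me.
\end{align*}
The four defects have filtration $\ge mw$. We remove them in turn, by corrections of order $t^m$ and filtration $\ge mw$.

Put $\tilde a(h)=\sum a(h_{(1)})\,\Delta_0S(h_{(2)})$ and $\tilde o(h,h')=\sum o(h_{(1)},h'_{(1)})\,S(h_{(2)}h'_{(2)})$. These are cochains of $U$ with values in Hochschild cochains of $B$. Let $d$ be the differential for $U$. Expanding in two ways a fourfold product, the action on a triple product, two actions on a product, and three successive actions, we get
\begin{equation}\label{coc}
\partial b=0,\qquad\partial\tilde a=\pm db,\qquad d\tilde a=\pm\partial\tilde o,\qquad d\tilde o=0 .
\end{equation}

We need one more identity. Since $R\equiv1$ and $\Phi\equiv1$ modulo $t$, the hexagons hold on $B^{\ot3}$ modulo $t^{m+2}$. Put $Y=\Phi^{-1}(1\ot c)\Phi$. To this order, $(\Delta\ot\id)(R_{21}R)-1$ acts as
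\[Y\big((c^2-1)\ot1\big)Y+\Phi^{-1}\big(1\ot(c^2-1)\big)\Phi .\]
Let $N=\mu(c^2-1)$. Suppose that associativity and commutativity hold modulo $t^\nu$, where $\nu=m$ or $m+1$. Compose with $\mu(\mu\ot1)$ and use $R_{21}R=1+t\Omega_\dd+\cdots$. Modulo $t^{\nu+1}$, we obtain
\begin{equation}\label{key}
N(\mu\ot1)-t^{m+1}\sum_i\mu_0(a(v_i)\ot v^i)\equiv\mu(N\ot1)Y+\mu(1\ot N)\Phi .
\end{equation}

\emph{Step 1: removing $e$.} We have $N\equiv t^m(e+e^{op})$. By (\ref{key}) with $\nu=m$, $e+e^{op}$ is a biderivation of $B$. It is $U$-equivariant, because $N$ commutes with the action modulo $t^{m+1}$. So it is determined by its composite with $\eps$, an element of $(\dd/\lf)^{\ot2}$ of filtration $\ge mw>2(w+q)$. Hence $e+e^{op}=0$. Replacing $\mu$ by $\mu+t^me/2$ gives $e=0$.

\emph{Step 2: removing $b$.} Compose the hexagon for $c_{B\ot B,B}$ with $\mu(1\ot\mu)$. The defect $a$ only enters at order $m+1$, so
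\begin{equation}\label{shuffle}
b(f_1,f_2,f_3)-b(f_1,f_3,f_2)+b(f_3,f_1,f_2)=0 .
\end{equation}
The Hochschild homology of $B$ is a free $B$-module. It is the product of an exterior algebra on generators of degree $1$ and a divided power algebra on generators of degree $2$. So $HH_3$ is spanned by shuffle products of $HH_2$ and $HH_1$, on which $b$ vanishes by (\ref{shuffle}). Since $HH^3=\Hom_B(HH_3,B)$, we get $b=\partial\gamma$.

Equation (\ref{shuffle}) also implies $b(f_1,f_2,f_3)=-b(f_3,f_2,f_1)$, whence $\partial\gamma^{op}=b$. We may thus take $\gamma$ symmetric. Correcting $\mu$ by $\gamma$ gives $b=e=0$.

\emph{Step 3: removing $a$.} Now each $\tilde a(h)$ is a symmetric Hochschild cocycle. Such a cocycle $\gamma$ defines a commutative square-zero extension of $B$. Its class is given by the $p$-th powers of lifts of the $s_j$:
\[P_j(\gamma)=\sum_{l=1}^{p-1}\gamma(s_j^l,s_j)\,s_j^{p-1-l}\in B.\]
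The $P_j$ identify the symmetric part of $HH^2$ with a sum of copies of $B$, with shifted filtrations. They are $U$-linear, since an infinitesimal automorphism does not change the $p$-th power of a lift. By (\ref{coc}), each $\chi_j=P_j\circ\tilde a$ is a $1$-cocycle of $U$ with values in $B$.

We may now use (\ref{key}) with $\nu=m+1$, and $N$ is divisible by $t^{m+1}$. Evaluate on $s_j^{p-1}\ot s_j\ot f$ and apply $\eps$. The three terms containing $N$ vanish, and there remains
\[\eps\chi_j\Big(\sum_i\eps(v^if)\,v_i\Big)=0 .\]
As $f$ runs through $B$, the argument runs through $\lf^\perp=\lf$. By Shapiro's lemma, $H^1(U,B)=H^1(u(\lf),k)$, so $\chi_j$ is a coboundary. The map $d:B\to\Hom(U,B)$ is strict, because its kernel and the kernel of $\gr d$ both consist of the constants.

We can therefore correct $\mu$ by a symmetric cocycle of filtration $\ge mw$ so that all $\chi_j$ vanish. Then $\tilde a=\partial\sigma$ for a normalized cochain $\sigma:U\to\operatorname{End}B$. Correcting $\rho$ by $\sigma$ gives $a=0$. Neither correction affects $b$ or $e$.

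\emph{Step 4: removing $o$.} By (\ref{coc}), $\tilde o$ is now a $2$-cocycle with values in $\Der B$. The module $\gr\Der B=\Der\gr B$ is coinduced from its fibre $\dd/\gr\lf$. Hence
\[H^2(U,\gr\Der B)=H^2(u(\gr\lf),\dd/\gr\lf).\]
By (\ref{bound}), its degrees are at most $w+(p+1)q<mw$. So $\tilde o$ is the coboundary of a cochain of filtration $\ge mw$ with values in $\Der B$. Correcting $\rho$ by it gives $o=0$ and preserves $a=b=e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fac}]
Restrict $B[t]$ along $(\varphi,K)$. We get an associative algebra $A$ in the category of $H$-modules, with product $\mu K$. Apply the construction at the start of Section 3 with $\lambda=\eps$. Modulo $t$, $\Theta$ is the restriction map $B\to u(\g)^*$. It is an isomorphism of algebras because $\dd=\lf\oplus\g$. So a twist $J$ turns $H[[t]]$, the $t$-adic completion of $H$, into a Hopf algebra.

It remains to compute $s$. Write $\Omega=\sum z_i\ot z^i$ and $Q=\sum(0,z_i)\ot(z^i,0)$. Let $\pi:\dd\to\g$ be the projection along $\lf$. As $K\equiv1+tQ/2$, formula (\ref{first}) gives $s=\frac12(\pi\ot\pi)(Q-Q^{21})$. By (\ref{graph}),
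\[\pi(z,0)=\tfrac12z-r^\sharp\beta(z,\cdot),\qquad\pi(0,z)=\tfrac12z+r^\sharp\beta(z,\cdot).\]
So $(\pi\ot\pi)(Q)$ is the sum of $-r$ and a symmetric tensor. Hence $s=-r$, as required.
\end{proof}

\begin{note}
Such structures exist. Decompose $H(2n)=\n_-\oplus\mathfrak h\oplus\n_+$ under a generic cocharacter of $Sp_{2n}$. The subalgebra $\mathfrak h$ consists of polynomials in the $x_iy_i$, so it is abelian. Then
\[\lf=\{(h+v_+,-h+v_-):h\in\mathfrak h,\ v_\pm\in\n_\pm\}\]
is a restricted Lagrangian subalgebra complementary to the diagonal. Thus the analogue for $H(2n)$ of the standard structure is quantizable. By the next theorem, the standard structure on a classical algebra is not.
\end{note}

\section{Quantizations of restricted simple Lie algebras}

We use the classification of Block, Wilson, Strade and Premet \cite{St}. For $p\ge7$, a restricted simple Lie algebra is classical or one of $W(n)$, $S(n)$, $H(2n)$, $K(2n+1)$. For $p\ge5$, a non-classical simple Lie algebra, restricted or not, has dimension $p$ or at least $p^2-2$.

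\begin{theorem}\label{main}
Let $p\ge7$, and let $\delta$ be a Lie bialgebra structure on a restricted simple Lie algebra $\g$. The following are equivalent.
\begin{itemize}
\item[(a)] $\delta$ has a quantization.
\item[(b)] The Manin triple is restricted and $\Omega_\dd$ acts nilpotently on $\dd\ot\dd$.
\item[(c)] Either $\delta$ is triangular and its $r$-matrix satisfies (\ref{res}); or $\g$ is $S(3)$, $H(2n)$, or $K(2n+1)$ with $p\mid n+3$, and $\delta$ is factorizable with $\lf$ a restricted subalgebra of $\g\oplus\g$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{nec} gives (a)$\Rightarrow$(b). Theorems \ref{tri} and \ref{fac} give (c)$\Rightarrow$(a). Assume (b).

The Casimir tensor of a classical simple Lie algebra is not nilpotent. Indeed, if $\theta$ is the highest root, it multiplies $e_\theta\ot e_\theta$ by $(\theta,\theta)\ne0$. So cases 1 and 2 of Lemma \ref{three} give (c).

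In case 3, $\dd$ itself belongs to the list (\ref{list}). Its dimension is even, so $\dd=S(3)$ and $\dim\g=p^3-1$. The restricted simple algebras of Cartan type have dimensions $np^n$, $(n-1)(p^n-1)$ with $n\ge3$, $p^{2n}-2$, $p^{2n+1}$, and $p^{2n+1}-1$ with $p\mid n+2$. None equals $p^3-1$. So $\g$ is classical, of dimension at least $342$, and contains a torus of dimension greater than $3$. But tori of $S(3)\subset W(3)$ have dimension at most $3$. Hence case 3 does not occur.
\end{proof}

The structure constants of our quantizations are rational functions of $t$. All but finitely many values of $t$ therefore give Hopf algebras of dimension $p^{\dim\g}$ over $k$.

We come back to the Witt algebra $W=W(1)$. It has the basis $e_j=X^{j+1}\frac{d}{dX}$, for $-1\le j\le p-2$, where $X^p=0$. Let $W_{(j)}$ be the span of the $e_i$ with $i\ge j$.

\begin{theorem}\label{witt}
Let $p$ be odd. A Lie bialgebra structure on $W$ has a quantization if and only if it is triangular. It is then quantized by a triangular Hopf algebra $u(W)[t]$ over $k[t]$, with undeformed product. Every Lie bialgebra structure on $W$ is triangular if and only if $p\ge11$.
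\end{theorem}

\begin{proof}
\emph{Triangular structures.} We check the hypotheses of both parts of Theorem \ref{tri} for an arbitrary solution $r$.

Suppose first that $\f\subset W_{(0)}$, and put $\n=\f\cap W_{(1)}$. Brackets of length $p-1$ vanish on $\n$. For $x\in\n$ we have $x^{[p]}=0$ and $(\ad x)^{p-1}\f=0$, so (\ref{res}) holds. If $\f\ne\n$, take $h\in\f$ congruent to $e_0$ modulo $W_{(1)}$. The eigenvalues of $\ad h$ on $W$ are the $p$ elements of $\mathbb F_p$. So $h^{[p]}=h$, and $(\ad h)^{p-1}$ is the identity on $\n$. Thus (\ref{res}) holds for $h$ too.

Suppose now that $\f\not\subset W_{(0)}$. Then $\gr\f=\langle e_{-1},\dots,e_j\rangle$ for some $j$, and $j\ge2$ forces $\f=W$. As $\dim\f$ is even, $j=0$. So $\f=\langle h,e\rangle$ with $[h,e]=e$, and the centralizer of $\f$ is zero. The elements $h^{[p]}-h$ and $e^{[p]}$ centralize $\f$, so they vanish. The cocycle $\omega$ is exact, which gives (\ref{res}). We take $\n=ke$.

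\emph{Other structures.} Let $\delta$ be non-triangular. For $p\ge5$, $W$ has no invariant form \cite{F}, so $\dd$ is simple by Lemma \ref{three}. It has dimension $2p$, so it is classical. The dimensions of the classical algebras leave only $B_2$ for $p=5$ and $G_2$ for $p=7$. Then $\Omega_\dd$ is not nilpotent, and there is no quantization.

For $p=3$, $W=\mathfrak{sl}_2$, and $\dd$ is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ or simple. The Killing form of $\dd$ restricts to twice that of $W$, so it is not zero. Hence the Casimir operator is a non-zero scalar $\kappa$ on some simple ideal of $\dd$. Then $\Omega_\dd$ acts by $-\kappa$ on the Casimir tensor of that ideal. Again there is no quantization.

\emph{Existence for $p\le7$.} For $p=3$, take the standard structure on $\mathfrak{sl}_2$. For $p=5$, the action on $(k[X]/(X^5))/k$ embeds $W$ in $\dd=\mathfrak{sp}_4$. For $p=7$, the sum of the negative simple root vectors and the highest root vector of $\dd=G_2$ generate a copy of $W$ \cite{HS}. In both cases $e_j$ has height $j$, and $e_{-1}$ is regular nilpotent. As $W$ has no invariant form, it is Lagrangian.

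Choose a simple root $\alpha$ whose root space does not contain $e_1$. Let $\lf$ be the sum of $s_\alpha(\n_-)$ and of the isotropic line other than $ke_0$ in the Cartan subalgebra. This is a Lagrangian subalgebra. Comparing heights shows that it is complementary to $W$. The resulting structure has a simple double, so it is not triangular.
\end{proof}

\begin{note}
For $p\ge11$, $W$ is the only restricted simple Lie algebra on which every Lie bialgebra structure is quantizable. Indeed, $\mathfrak{sl}_2$ has its standard structure. Any other $\g\neq W$ contains independent commuting elements $h,x$ with $h^{[p]}=h$: take $x_1y_1$ and $x_1^2y_1^2$ in $H(2)$, and a two-dimensional torus otherwise. Then $r=h\wedge x$ violates (\ref{res}).
\end{note}

\begin{thebibliography}{HW2}
\bibitem[BN]{BN} D. Bar-Natan, Non-associative tangles, in \emph{Geometric topology}, AMS/IP (1997).
\bibitem[BGP]{BGP} G. Benkart, T. Gregory, A. Premet, The recognition theorem for graded Lie algebras in prime characteristic, \emph{Mem. Amer. Math. Soc.} 197 (2009).
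\bibitem[BK]{BK} R. Bezrukavnikov, D. Kaledin, Fedosov quantization in positive characteristic, \emph{J. Amer. Math. Soc.} 21 (2008).
\bibitem[D1]{D1} V. Drinfeld, Constant quasiclassical solutions of the Yang--Baxter quantum equation, \emph{Soviet Math. Dokl.} 28 (1983).
\bibitem[D2]{D2} V. Drinfeld, On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, \emph{Leningrad Math. J.} 2 (1991).
\bibitem[EG]{EG} P. Etingof, S. Gelaki, On the exponent of finite-dimensional Hopf algebras, \emph{Math. Res. Lett.} 6 (1999).
\bibitem[EK]{EK} P. Etingof, D. Kazhdan, Quantization of Lie bialgebras I, \emph{Selecta Math.} 2 (1996).
\bibitem[F]{F} R. Farnsteiner, The associative forms of the graded Cartan type Lie algebras, \emph{Trans. Amer. Math. Soc.} 295 (1986).
\bibitem[Ga]{Ga} F. Gavarini, The quantum duality principle, \emph{Ann. Inst. Fourier} 52 (2002).
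\bibitem[Ge]{Ge} S. Gelaki, Module categories over affine group schemes, arXiv:1209.1155.
\bibitem[GS]{GS} M. Gerstenhaber, S. Schack, Bialgebra cohomology, deformations, and quantum groups, \emph{Proc. Nat. Acad. Sci. USA} 87 (1990).
\bibitem[Gr]{Gr} C. Grunspan, Quantizations of the Witt algebra and of simple Lie algebras in characteristic $p$, \emph{J. Algebra} 280 (2004).
\bibitem[HS]{HS} S. Herpel, D. Stewart, Maximal subalgebras of Cartan type in the exceptional Lie algebras, arXiv:1409.3861.
\bibitem[HW1]{HW1} N. Hu, X. Wang, Quantizations of generalized-Witt algebra and of Jacobson--Witt algebra in the modular case, arXiv:math/0602281.
\bibitem[HW2]{HW2} N. Hu, X. Wang, Quantizations of generalized Cartan type $S$ Lie algebras and of the special algebra $\mathbf S(n;\underline1)$ in the modular case, arXiv:0902.2821.
\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., AMS (2003).
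\bibitem[JS]{JS} A. Joyal, R. Street, Braided tensor categories, \emph{Adv. Math.} 102 (1993).
\bibitem[K]{K} C. Kassel, \emph{Quantum groups}, Springer (1995).
\bibitem[SS]{SS} S. Shnider, S. Sternberg, \emph{Quantum groups: from coalgebras to Drinfeld algebras}, International Press (1993).
\bibitem[Sk]{Sk} S. Skryabin, Hopf Galois extensions, triangular structures, and Frobenius Lie algebras in prime characteristic, arXiv:math/0207187.
\bibitem[St]{St} H. Strade, \emph{Simple Lie algebras over fields of positive characteristic} I--III, de Gruyter.
\bibitem[T]{T} E. Taft, Witt and Virasoro algebras as Lie bialgebras, \emph{J. Pure Appl. Algebra} 87 (1993).
\end{thebibliography}

\end{document}
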